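\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\bb}{\mathfrak b}

\title[The qc Yamabe constant and a global sphere theorem]
{The quaternionic contact Yamabe constant and a global sphere theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact real analytic quaternionic contact manifold of dimension
$4n+3\ge 11$. We show that if its Yamabe constant is close to that of the sphere,
in a sense depending only on $n$, then $M$ is the conformal infinity of a complete
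quaternionic K\"ahler manifold of negative sectional curvature. If, in addition,
its fundamental group is finite, then $M$ is diffeomorphic to the standard sphere.
No curvature bound is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The sphere at infinity of quaternionic hyperbolic space is the model for a geometry
introduced by Biquard \cite{Biq1}. A quaternionic contact (qc) structure on a
manifold $M^{4n+3}$ is a distribution $H$, locally the kernel of a form
$\eta=(\eta_1,\eta_2,\eta_3)$, such that $d\eta_i|_H=2g(I_i\cdot,\cdot)$ for a metric
$g$ and a quaternionic structure $(I_1,I_2,I_3)$ on $H$. The contact form $\eta$ is
unique up to rotations and positive factors. There are infinite dimensional families
of such structures already on the sphere \cite{LeB2,Biq2}.

Put $Q=4n+6$, $p=\frac{Q+2}{Q-2}$ and $q=p+1$. The qc Yamabe constant of a compact
qc manifold is
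\[
\lambda(M)=\inf\Big\{\int_M\big(4p|\nabla u|^2+Scal\,u^2\big)\,dv:\
\int_M|u|^q\,dv=1\Big\},
\]
where $\nabla u$ is the horizontal gradient and $Scal$ is the qc scalar curvature. It
depends only on $H$. Its value on the sphere was found in \cite{IMV}. Wang \cite{W}
proved that $\lambda(M)\le\lambda(S^{4n+3})$, and that the infimum is attained when
the inequality is strict.

Ivanov and Vassilev \cite{IV} proved the local sphere theorem: $M$ is locally
equivalent to the sphere exactly when a tensor $W^{qc}$ vanishes. They conjectured
that $\lambda(M)<\lambda(S^{4n+3})$ if $W^{qc}\not\equiv0$, and this was established
by Ivanov and Petkov \cite{IP}. Manifolds with $W^{qc}=0$ were studied in \cite{SW}.
The argument of \cite{IP} uses test functions concentrated at one point. It gives no
uniform bound on the deficit and says nothing about topology.

We ask what an almost maximal Yamabe constant implies about $M$ as a whole. The main
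results are the following.

\begin{thrm}\label{main1}
For every $n\ge2$ there are positive constants $\eps_n$ and $C_n$ with the following
property. Let $M$ be a compact connected real analytic qc manifold of dimension
$4n+3$, and suppose that
\begin{equation}\label{pinch}
\lambda(M)\ge(1-\eps)\,\lambda(S^{4n+3}),\qquad 0\le\eps\le\eps_n .
\end{equation}
Then $M$ is the conformal infinity of a complete smooth quaternionic K\"ahler
manifold $N$ of negative sectional curvature. The curvature tensor of $N$ differs
everywhere by at most $C_n\sqrt\eps$ from that of quaternionic hyperbolic space.
\end{thrm}

\begin{thrm}\label{main2}
A manifold as in Theorem~\ref{main1} whose fundamental group is finite is
diffeomorphic to the standard sphere $S^{4n+3}$. More generally, $M$ is
diffeomorphic to the standard sphere unless $\pi_1(M)$ has a non-trivial
homomorphism to a torsion free word hyperbolic group.
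\end{thrm}

Thus the strict inequality of \cite{IP} becomes a gap which is independent of the
manifold and of the structure.

\begin{cor}\label{main3}
Let $M^{4n+3}$, $n\ge2$, be a closed connected manifold with finite fundamental
group which is not diffeomorphic to the standard sphere, for example an exotic
sphere. Then every real analytic qc structure on $M$ has
$\lambda(M)<(1-\eps_n)\lambda(S^{4n+3})$.
\end{cor}

The closest earlier result is the pinching theorem of Li, Qing and Shi \cite{LQS}
for conformally compact Einstein manifolds. We take from it, and from \cite{DJ}, the
idea of inserting the distance from an interior point into the Yamabe functional. In
those papers the complete filling is a hypothesis. Here we start with only the thin
collar constructed in \cite{Biq1}, and the problem is to continue it inward without
meeting a singularity.

Two estimates compete in the proof. Let $W$ be the difference of the curvature
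tensors in Theorem~\ref{main1}. The Bianchi identity gives a maximum principle by
which $|W|^2$ increases by a factor of at most $e^{9R}$ over a distance $R$ inward.
A localized Yamabe inequality shows that $|W|^2\le C(\eps+e^{-48R/5})$ at distance
$R$ before the end of the region already constructed. Since $48/5>9$, the curvature
stays small. A Hartogs theorem on the twistor space then continues the metric. The
local continuations are glued by means of separating functions, as in Rossi's method
of filling holes \cite{R}.

\begin{rmrk}
Analyticity of $M$ is used only to obtain the collar of Theorem~\ref{collar}. We do
not treat smooth structures for which no such collar is given. We also do not treat
dimension seven, where Lemma~\ref{ric}~b) and the exponent in
Proposition~\ref{growth} are not available. We have not computed $\eps_n$.
\end{rmrk}

\textbf{Organization of the paper.} Section~\ref{s:review} reviews the background
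and relates the qc scalar curvature to the collar. Section~\ref{s:max} defines the
maximal continuation of the collar. The curvature estimates are in
Section~\ref{s:curv}, and the two theorems are proved in the last two sections.

\begin{conv}
\begin{enumerate}[a)]
\item Throughout, $n\ge2$, and $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.
\item The letters $C,c$ denote positive constants depending only on $n$. The number
$\delta=\delta(n)>0$ is small and fixed.
\item On an orbifold, geodesics and local computations refer to uniformizing charts.
\end{enumerate}
\end{conv}

\section{Quaternionic contact manifolds and their collars}\label{s:review}

\subsection{The scalar curvature}
A contact form $\eta$ determines Reeb fields $\xi_i$, dual to the $\eta_i$, by the
conditions $(\xi_l\lrcorner d\eta_m+\xi_m\lrcorner d\eta_l)|_H=0$. Let $\omega_i$ be
the forms $g(I_i\cdot,\cdot)$, extended by zero on the Reeb fields. Let $\alpha_i$ be
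the $sp(1)$-connection forms of the Biquard connection, let
$2\rho_i=d\alpha_i+\alpha_j\wedge\alpha_k$, and put $s=Scal/(8n(n+2))$. By
\cite[Theorem 2.4]{IV} and \cite[Proposition 3.1]{IV2},
\begin{equation}\label{streq}
2\omega_i=d\eta_i+\eta_j\wedge\alpha_k-\eta_k\wedge\alpha_j+s\,\eta_j\wedge\eta_k,
\qquad \sum_a\rho_i(e_a,I_ie_a)=-4ns,
\end{equation}
where $\{e_a\}$ is an orthonormal basis of $H$. We use the volume form
$dv=\eta_1\wedge\eta_2\wedge\eta_3\wedge\omega_1^{2n}/(2n)!$. The scalar curvature of
$u^{4/(Q-2)}\eta$ is $u^{-p}\mathcal Lu$, where $\mathcal L=-4p\triangle+Scal$ and
$\triangle$ is the sub-Laplacian. In particular, if $\lambda(M)>0$, the first
eigenfunction of $\mathcal L$ gives a contact form with $s>0$.

One quarter of the 3-Sasakian form on the unit sphere has $s=8$, scalar curvature
$S_0=64n(n+2)$ and volume $V_0=2^{-Q}\vol(S^{4n+3})$. It is a minimizer \cite{IMV},
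so
\begin{equation}\label{lam0}
\lambda(S^{4n+3})=S_0V_0^{2/Q}.
\end{equation}

\subsection{Quaternionic K\"ahler manifolds}
All quaternionic K\"ahler (QK) manifolds $(X,G)$ below have dimension $4n+4$ and the
scalar curvature of the quaternionic hyperbolic space with sectional curvatures in
$[-4,-1]$. They are real analytic. Their curvature is $R_0+W$, where the parallel
tensor $R_0$ is the curvature of the model. Writing $TX\otimes\mathbb C=E\otimes
\mathbb C^2$ locally, $W$ is a section of $S^4E$ \cite{S}. Consequently
\begin{equation}\label{trfree}
\text{$W(\cdot,v)v$ has zero trace on every quaternionic subspace.}
\end{equation}
The forms $\Omega_i=G(I_i\cdot,\cdot)$ and the connection forms defined by
$\nabla I_i=-a_j\otimes I_k+a_k\otimes I_j$ satisfy
\begin{equation}\label{sp1}
da_i+a_j\wedge a_k=4\Omega_i .
\end{equation}

A function $b$ with $|\nabla b|=1$ will be called a \emph{distance function}. We
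write $A=-\Hess b$ for the shape operator of its level sets, and $D$ for the
orthogonal complement of the quaternionic line through $\nabla b$. We let $B$ be the
compression of $A$ to $D$, and put
\[
h=\tr B,\qquad B_I=\tfrac12(B-IBI)
\]
for each complex structure $I$ of the quaternionic structure. We regard $B_I$ as a
Hermitian endomorphism of $(D,I)\cong\mathbb C^{2n}$.

The twistor space $\pi:Z\to X$ is a complex contact manifold of dimension $2n+3$
with a real structure \cite{S}. Its fibres $Z_x$ are real rational curves,
transverse to the contact distribution, with normal bundle $\mathcal O(1)^{2n+2}$.
Conversely, near any such curve the real curves form a pseudo-QK manifold, and the
two constructions are inverse to each other \cite{LeB1}.

The contact line bundle $L$ restricts to the tangent bundle of each fibre. Hence
integration over the fibres takes a class in $H^1(\pi^{-1}U,L^{-1})$ to an analytic
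function on $U$. This Penrose transform is injective, with image the kernel of a
second order differential operator \cite{Ba}. We call the functions in its image
\emph{pluriharmonic}.

\subsection{The collar}
The next result is due to Biquard \cite[Chapter III]{Biq1}. See also
\cite[Section 3]{D} for the expansions.

\begin{thrm}\cite{Biq1}\label{collar}
Let $M$ be a compact real analytic qc manifold. There is a QK metric $G$ on
$M\times(0,\varrho_0)$ such that $\varrho^2G$ is analytic up to $\varrho=0$ and
\[
\varrho^2G=\tfrac14d\varrho^2+\textstyle\sum_i(\eta^0_i)^2+\varrho\,g'+O(\varrho^2),
\qquad g'|_H=g^0,
\]
for a contact form $\eta^0$ of $M$ with horizontal metric $g^0$. In suitable local
frames the forms $\varrho a_i$ are analytic up to $\varrho=0$, with boundary values
$2\eta^0_i$. Moreover, $|W|\to0$ as $\varrho\to0$.
\end{thrm}

A complete QK manifold has \emph{conformal infinity} $M$ if it agrees with such a
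collar outside a compact set.

\begin{lemma}\label{exp}
Let $\eta=e^{-2\phi}\eta^0$ with $\phi$ smooth. Near infinity there is a distance
function $r=-\frac12\log\varrho+\phi+O(\varrho)$. In the product coordinates given
by its gradient lines, the volume form of $G$ is $e^{Qr}(1+o(1))\,dr\,dv$. For the
distance function $t=-r$, the eigenvalues of $A$ tend to $1$ and $2$, and
\begin{equation}\label{hexp}
h=4n+n\,s\,e^{-2r}+O(e^{-4r}).
\end{equation}
\end{lemma}

\begin{proof}
With $r=-\frac12\log\varrho+f$, the equation $\varrho^{-1}(|dr|^2-1)=0$ is a
non-characteristic first order equation for $f$. So it has a smooth solution equal
to $\phi$ on $M$. The field $\varrho^{-1}\nabla r$ is smooth and transverse to the
boundary, where it is annihilated by the $\eta_i$. Therefore
$a_i(\nabla r)=O(\varrho)$, and the passage to a frame $I_i$ parallel along
$\nabla r$ is smooth up to the boundary. In this frame we have expansions in powers
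of $e^{-2r}$,
\[
a_i=2e^{2r}\eta_i+\beta_i+O(e^{-2r}),\qquad
\theta_i:=\nabla r\lrcorner\Omega_i=\tfrac14\partial_ra_i=e^{2r}\eta_i+O(e^{-2r}).
\]
Here we used \eqref{sp1}. On a level set of $r$, the same equation gives
\[
\Omega_i-\theta_j\wedge\theta_k=\tfrac12e^{2r}\big(d\eta_i+\eta_j\wedge\beta_k-
\eta_k\wedge\beta_j\big)+\tfrac14\big(d\beta_i+\beta_j\wedge\beta_k\big)+\chi_i+
O(e^{-2r}),
\]
where $\chi_i$ is independent of $r$ and vanishes on $H$.

The three forms on the left have rank $4n$, and their common kernel is spanned by
the $I_l\nabla r$. Hence their leading coefficients have a common kernel
complementary to $H$. Contracting them with the basis of this kernel dual to $\eta$,
we obtain the equations defining the Reeb fields. So the first bracket is
$2\omega_i$, and \eqref{streq} gives $\beta_i=\alpha_i+\frac s2\eta_i$. On $H$ the
second bracket is then $2\rho_i+s\omega_i$, whose component along $\omega_i$ is
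$-s\omega_i$. It follows that the volume form of the level set is
\[
e^{Qr}\big(1-\tfrac n2\,s\,e^{-2r}+O(e^{-4r})\big)\,dv ,
\]
and therefore $\tr A=Q+nse^{-2r}+O(e^{-4r})$.

Finally, $\theta_i\circ A=\partial_r\theta_i=2\theta_i+O(e^{-2r})$, and $I_l\nabla r$
has size $O(e^{-2r})$ in the product coordinates. So the trace of $A$ on the span of
the $I_l\nabla r$ is $6+O(e^{-4r})$, which proves \eqref{hexp}. The limits of the
eigenvalues are read off from $\partial_rG$.
\end{proof}

From now on $M$ is connected, $\lambda(M)>0$, and $\eta$ has $s>0$. We call $t=-r$
the \emph{depth}. Choose $t_0$ such that the collar contains $\{t\le t_0+2\}$ and
\begin{equation}\label{start}
A\ge\tfrac12,\qquad h>4n,\qquad |W|\le\delta\qquad\text{on }\{t\le t_0+2\}.
\end{equation}
We put $\Sigma=\{t=t_0\}\cong M$.

\section{The maximal continuation of the collar}\label{s:max}

\subsection{A Hartogs theorem}
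Let $b$ be a distance function. At a point $(x,I)\in Z$, the complex tangent space of
the level set of $\pi^*b$ is the sum of $D$, of the complex line $P$ spanned by
$J\nabla b$ and $K\nabla b$, and of the vertical line. Here $I,J,K$ is an admissible
frame. The form $dd^c(-\pi^*b)$ takes the value $A(v,v)+A(Iv,Iv)$ on a horizontal
pair $(v,Iv)$, and it vanishes on the vertical line. On a vertical vector
$\dot I\in\mathrm{span}(J,K)$ and a horizontal vector $v$ it equals $db(\dot Iv)$.
So the vertical line is isotropic, orthogonal to $D$ and not orthogonal to $P$.
Consequently,
\begin{equation}\label{levi}
\parbox{0.8\textwidth}{if $B_I$ has $m$ positive eigenvalues, then the Levi form of
$-\pi^*b$ at $(x,I)$ has at least $m+1$ positive eigenvalues.}
\end{equation}

\begin{lemma}\label{hartogs}
Let $X^-=\{b\le T\}$ be a QK manifold with boundary $\{b=T\}$, where the metric and
the distance function $b$ are smooth up to the boundary. Suppose that at a boundary
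point $x$ each $B_I$ has at least two positive eigenvalues. Then a neighbourhood of
$x$ in $X^-$ embeds isometrically in a QK manifold $U$ without boundary, to which all
pluriharmonic functions on $\{b<T\}$ extend as pluriharmonic functions.
\end{lemma}

\begin{proof}
By \eqref{levi}, the boundary of the twistor space $Z^-$ has at least three positive
Levi eigenvalues along $Z_x$, and $Z^-$ lies on the concave side in these directions.
We use Catlin's theorem \cite[Theorem 1.1]{C}. It states that a smooth CR manifold of
hypersurface type with at least three positive Levi eigenvalues is locally the
boundary of a smooth integrable almost complex manifold lying on the convex side.

Near each $z\in Z_x$, glue this manifold to $Z^-$ as follows. Fix a real vector field
on the boundary transverse to the CR structure. On each side choose collar
coordinates in which the complex structure takes this field to $\partial_\sigma$ to
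infinite order, $\sigma$ being the normal coordinate. Integrability then determines
the Taylor series of the complex structure in $\sigma$ from the CR structure. So the
glued structure is smooth and integrable, and the Newlander--Nirenberg theorem gives
holomorphic coordinates near $z$.

By Levi's theorem, holomorphic functions on the concave side extend uniquely across
the boundary, to a neighbourhood independent of the function. We apply this to the
transition maps, the contact distribution and the real structure. We obtain a complex
contact manifold with real structure containing a neighbourhood of $Z_x$ in $Z^-$.
The curve $Z_x$ is transverse to the contact distribution and has normal bundle
$\mathcal O(1)^{2n+2}$. Thus \cite{LeB1} provides $U$. Its metric is definite and
correctly normalized, because it agrees with the given one on an open set.

By \cite[Th\'eor\`eme 10]{AG}, at a boundary point with at least two concave
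directions there are arbitrarily small neighbourhoods $V$ with
$H^1(V\cap\{b<T\},\mathcal O)=0$. Cover $Z_x$ by finitely many of them. Every class in
$H^1(\{\pi^*b<T\},L^{-1})$ is represented there by a \v Cech cocycle. By Levi's
theorem the cocycle extends to a neighbourhood of $Z_x$ which does not depend on the
class. After shrinking $U$, its Penrose transform is the required extension.
\end{proof}

\subsection{Separating functions}
Let $\mathcal S=\{t_0<t<t_0+2\}$ and $\mathcal S'=\{t_0<t<t_0+1\}$. The next lemma
uses cohomology classes with a point singularity, as in \cite{AN}.

\begin{lemma}\label{peak}
For each $y\in\Sigma$ there is a pluriharmonic function $f_y$ on $\mathcal S$, smooth
on $\overline{\mathcal S}\setminus\{y\}$, such that $|f_y(x)|\to\infty$ as $x\to y$.
A local isometry between open subsets of $\mathcal S'$ which preserves all the $f_y$
is the identity.
\end{lemma}

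\begin{proof}
Let $Y=\pi^{-1}\mathcal S$. By \eqref{start} and \eqref{levi}, its Levi form has
$2n+1$ positive eigenvalues on the outer boundary and $2n+1\ge3$ negative eigenvalues
on the inner one. This is condition $Z(2)$. Hence the Dolbeault group
$H^{0,2}(\overline Y,L^{-1})$ of forms smooth up to the boundary is finite
dimensional \cite{FK}.

Pick $z\in Z_y$ and a local complex hypersurface $\{w_1=0\}$ through $z$ which is
horizontal at $z$. Since $A>0$, its intersection with $Y$ is strictly pseudoconvex at
$z$. The Levi polynomial gives a holomorphic function $w_2$ such that
$\{w_1=w_2=0\}$ meets $\overline Y$ only at $z$. Let $\sigma$ be a local holomorphic
frame of $L^{-1}$, let $\chi$ be a cut-off function equal to $1$ near $z$, and put
\[
\zeta_m=\frac{\chi\,\sigma}{w_1w_2^m}\,
\db\Big(\frac{|w_1|^2}{|w_1|^2+|w_2|^{2m}}\Big),\qquad m\ge1 .
\]
These forms are smooth on $\overline Y\setminus\{z\}$, and $\db\zeta_m$ is smooth on
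$\overline Y$. So a non-trivial finite combination satisfies
$\sum c_m\db\zeta_m=\db\zeta$ with $\zeta$ smooth on $\overline Y$. Let $f_y$ be the
Penrose transform of $\sum c_m\zeta_m-\zeta$. Cauchy's formula on the fibres gives
\[
f_y(x)=\kappa(x)\sum c_mw_2(x)^{-m}+O(1),\qquad \kappa(y)\ne0,
\]
where $w_2(x)$ is the value of $w_2$ at $Z_x\cap\{w_1=0\}$. This proves the first
claim.

Suppose a local isometry preserving the $f_y$ takes $x$ to $x'$, say with
$t(x)\le t(x')$. Let $\gamma$ be the normal geodesic from $x$ to a point
$y\in\Sigma$, and let $\gamma'$ be the geodesic from $x'$ which corresponds to it
under the isometry. It stays in $\mathcal S$ as long as $\gamma$ does. By
analyticity $f_y\circ\gamma'=f_y\circ\gamma$, so $\gamma'$ also ends at $y$. Its
length is $t(x)-t_0\le t(x')-t_0$. Hence it is the normal geodesic, and $x'=x$.
\end{proof}

\subsection{The orbifold $N$}
A \emph{marked chart} is a connected QK manifold with a family $(f_y)_{y\in\Sigma}$
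of pluriharmonic functions, such that no non-zero local Killing field annihilates all
of them. Local Killing fields continue along paths \cite{No}, so it suffices to check
this condition near one point. By Lemma~\ref{peak}, $\mathcal S'$ is a marked chart.

To an adapted frame of a marked chart we assign the list $\mathcal J$ of the
components of all covariant derivatives of $W$ and of the $f_y$. By analyticity, two
frames have the same list exactly when they correspond under a local isometry
preserving the marks. A tangent vector to the frame bundle annihilated by
$d\mathcal J$ generates a local Killing field \cite{No} which annihilates every
$f_y$. Hence $\mathcal J$ is an immersion.

The images of the frame bundles of all marked charts therefore form a manifold. It is
Hausdorff, since the components of $\mathcal J$ are continuous and separate its
points. The group $Sp(n+1)Sp(1)$ acts on it with finite stabilizers. The quotient is
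a QK orbifold carrying the functions $f_y$, and every marked chart maps to it by a
local isometry. By Lemma~\ref{peak}, $\mathcal S'$ embeds as an open set of regular
points. Let $\mathcal X$ be the component containing $\mathcal S'$.

We define $N$ by gluing $\mathcal X$ to the part $\{t<t_0+1\}$ of the collar along
$\mathcal S'$. A sequence in $\mathcal S'$ tending to $y\in\Sigma$ has no limit in
$\mathcal X$, because $f_y$ is unbounded along it. So $N$ is a Hausdorff QK orbifold.
We extend the depth to $\mathcal X$ by $t=t_0+\mathrm{dist}(\cdot,\Sigma)$, and put
\[
T=\sup\{\tau:\ \{t_0\le t\le\tau\}\text{ is compact}\}\ \ge\ t_0+1 .
\]

\section{Curvature and the Bianchi identity}\label{s:curv}

\subsection{The Riccati equation}
Along a gradient line of a distance function $b$ we have
$\dot A=A^2+R(\cdot,\nabla b)\nabla b$, and $D$ is parallel. Compressing to $D$,
using \eqref{trfree}, and taking $I$ parallel, we get
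\begin{equation}\label{riccati}
\dot h\ge\frac{h^2}{4n}-4n,\qquad \dot B_I\ge B_I^2-1-C|W| .
\end{equation}

\begin{lemma}\label{ric}
Suppose that $h>4n$ at the initial point of a segment of a gradient line of $b$.
\begin{enumerate}[a)]
\item Then $h>4n$ along the segment, and the length of the segment is bounded in
terms of the initial value of $h$.
\item If the length is at least $1$ and $|W|\le\delta$ along the segment, then at its
end each $B_I$ has at least two positive eigenvalues.
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) follows from the first inequality in \eqref{riccati}. Suppose b) fails, and
put $\kappa^2=1+C\delta$. Apply the matrix Riccati comparison \cite{EH} to the second
inequality, going backward for unit time from the end. At that earlier point, $2n-1$
eigenvalues of $B_I$ are at most $\kappa\tanh\kappa$, and the remaining one is at most
$\kappa\coth\kappa$. Their sum is $h/2>2n$. But $(2n-1)\tanh1+\coth1<2n$ for $n\ge2$,
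so this is a contradiction when $\delta$ is small.
\end{proof}

The depth need not be smooth, so we use barriers. Let $\gamma$ be a minimal geodesic
from $\Sigma$ to a point $x$ with $t_0<t(x)<T$. Choose a small hypersurface
$\Sigma'\subset\{t\le t_0\}$, tangent to $\Sigma$ at the foot of $\gamma$, with a
slightly smaller shape operator, so that it still has $h>4n$. Comparison of the index
forms shows that $\Sigma'$ has no focal point on $\gamma$, the end point included.
Hence $t_0$ plus the normal distance from $\Sigma'$ is a smooth distance function $b$
near $x$, and
\begin{equation}\label{barrier}
b\ge t,\qquad b(x)=t(x),\qquad h(x)>4n .
\end{equation}
In the collar, $b=t$ has these properties by \eqref{start}.

\subsection{The growth of the curvature}
For a quaternionic subspace $D$ of a tangent space, let $\Delta_D$ be the trace of
$\nabla^2$ over $D$. Let $\deg_D$ be the operator on $S^4E$ which counts the factors
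lying in the corresponding subspace $E_D\subset E$. It is self-adjoint, with
eigenvalues among $0,\dots,4$.

\begin{lemma}\label{bochner}
If $D$ has quaternionic dimension $m$, then
\[
\Delta_DW=-4(2m+\deg_D)W+W*W ,
\]
where $W*W$ denotes a universal quadratic expression.
\end{lemma}

\begin{proof}
We use spinor indices, and write $\epsilon$ for the symplectic form of $E$. Put
$\Box_{AB}=\nabla_{AA'}\nabla_B^{A'}$. Up to a universal factor, $\Delta_D$ is the
contraction of $\Box_{AB}$ with the inverse symplectic form of $E_D$. The second
Bianchi identity says that $\nabla_{AA'}W_{BC_1C_2C_3}$ is symmetric in all unprimed
indices. So $\Box_{AB}W_{C\cdots}$ is symmetric in $B,C$. Its symmetric part in $A,B$
is a curvature term $K_{AB|C}$. These two symmetries determine the skew part:
\[
\Box_{[AB]}W_{C\cdots}=K_{AC|B}-K_{BC|A}.
\]
The tensor $W$ contributes $W*W$ to the right hand side. The tensor $R_0$ acts on $E$
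by $\psi_C\mapsto\kappa(\epsilon_{AC}\psi_B+\epsilon_{BC}\psi_A)$, with $\kappa$
independent of the dimension. Its contribution is
\[
\kappa\Big(2\epsilon_{AB}W_{C_1\cdots C_4}+\sum_{l=1}^4\big(\epsilon_{AC_l}
W_{B\cdots}-\epsilon_{BC_l}W_{A\cdots}\big)\Big),
\]
where $C_l$ is omitted from the dots. The contraction gives a universal multiple of
$(2m+\deg_D)W$. To find the multiple, apply the same computation in real dimension
four, where $m=1$, $\deg_D=4$ and the scalar curvature is $-48$. There it is the
formula $\Delta W=-24W+W*W$ of \cite{De}. So the multiple is $-4$.
\end{proof}

Put $\Lambda(\sigma)=\max_{t\le\sigma}|W|^2$ for $\sigma<T$.

\begin{prop}\label{growth}
Let $\tau\le T$ be finite, and suppose $|W|\le\delta$ on $\{t<\tau\}$. Then
\[
\Lambda(\sigma')\le e^{9(\sigma'-\sigma)}\Lambda(\sigma),\qquad
\sigma\le\sigma'<\tau .
\]
Moreover, each covariant derivative of $W$ is bounded on $\{t_0\le t<\tau\}$.
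\end{prop}

\begin{proof}
Let $F\ge0$ be a smooth function and $\mu>0$ a constant such that
$\Delta_DF\ge-4n\mu F$ for every quaternionic hyperplane $D$. We claim that the
maximum of $e^{-\mu t}F$ on $\{\sigma\le t\le\sigma'\}$ is attained on
$\{t=\sigma\}$.

Otherwise there is a positive maximum at a point $x$ with $t(x)>\sigma$. Take $b$ as
in \eqref{barrier}. The function $\log F-\mu b$, restricted to $\{b\le b(x)\}$, has a
local maximum at $x$. So its gradient is $\mu'\nabla b$ with $\mu'\ge0$, and
$\Hess\log F\le(\mu+\mu')\Hess b$ on $\ker db$. Since $\nabla F$ is orthogonal to
$D$, the trace over $D$ gives
\[
\Delta_DF/F\le-(\mu+\mu')h<-4n\mu ,
\]
a contradiction.

By Lemma~\ref{bochner}, $\Delta_D|W|^2\ge-2(8n+16+C\delta)|W|^2\ge-36n|W|^2$ for
$n\ge2$ and small $\delta$. This gives the first assertion, with $\mu=9$.

Differentiating the formula for $\Box_{[AB]}W$ and commuting derivatives shows that
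$\Delta_D\nabla^mW$ is a sum of terms $\nabla^lR*\nabla^{m-l}W$. If the lower
derivatives are bounded, the claim applies to $F=1+|\nabla^mW|^2$ with some $\mu$.
The second assertion follows by induction on $m$.
\end{proof}

\begin{prop}\label{cont}
If $|W|\le\delta$ on $\{t<T\}$, then $T=\infty$.
\end{prop}

\begin{proof}
Suppose $T<\infty$. It suffices to show that $\{t_0\le t\le T\}$ is compact, since
$N$ is a locally compact length space and $T$ could then be increased.

Take points $x_l$ with $t(x_l)<T$ and $t(x_l)\to T$. After passing to a subsequence,
the minimal geodesics from $\Sigma$ to $x_l$ converge to a normal geodesic
$\gamma:[t_0,T)\to N$ with $t(\gamma(\sigma))=\sigma$. If $\gamma$ extends to
$\sigma=T$, then $x_l\to\gamma(T)$. So we only need to extend $\gamma$.

Choose $\Sigma'$ at the foot $y$ of $\gamma$ as before, and let $b$ be the parameter
along its normal geodesics. Since $t\le b$ along them, the normal exponential map is
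defined on $\Sigma'\times[t_0,T)$. All derivatives of the curvature are bounded, by
Proposition~\ref{growth}. The Jacobi equation then shows that the pulled back metric
extends smoothly to $b=T$. The index form of $\Sigma$ along $\gamma$ is non-negative
on $[t_0,T]$. So $\Sigma'$ has no focal point there, and the extended metric is
non-degenerate at $(y,T)$.

By Lemma~\ref{ric}~b), Lemma~\ref{hartogs} applies at $(y,T)$. It yields a QK
manifold $U$ containing this point, to which all the $f_y$ extend. Thus $U$ is a
marked chart, and the map $U\to\mathcal X$ extends $\gamma$.
\end{proof}

\subsection{Volume and curvature}
Let $d$ be the distance along the geodesic from $x$ with unit initial vector $v$.
Before the first conjugate point, write $\Hess d=A_0+Y$ on the normal space. Here
$A_0$ equals $\coth d$ on $D$ and $2\coth2d$ on its three dimensional complement
$D'$. With $W_v=W(\cdot,\nabla d)\nabla d$ we have
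\begin{equation}\label{Y}
Y'+A_0Y+YA_0+Y^2+W_v=0,\qquad Y=O(d).
\end{equation}
By \eqref{trfree},
\begin{equation}\label{trY}
(\sinh^2\!d\,\tr_DY)'=-\sinh^2\!d\,\tr_DY^2,\quad
(\sinh^2\!2d\,\tr_{D'}Y)'=-\sinh^2\!2d\,\tr_{D'}Y^2 .
\end{equation}
So both traces of $Y$ are non-positive. This is the comparison theorem of
\cite{KLZ}. In particular
\begin{equation}\label{comp}
\Delta_Dd\le4n\coth d ,
\end{equation}
and the ratio of the Jacobian $j(v,d)$ of the exponential map to
$j_0(d)=\sinh^{4n+3}\!d\,\cosh^3\!d$ is non-increasing.

We take $\delta$ so small that $|W|\le\delta$ implies negative sectional curvature.
If $t(x)+1<T$ and $|W|\le\delta$ on the unit ball about $x$, we define
\[
\Theta(x)=\frac1{|\Gamma_x|\vol(S^{4n+3})}\int_{|v|=1}\frac{j(v,1)}{j_0(1)}\ \le\ 1,
\]
where $\Gamma_x$ is the orbifold group of $x$.

\begin{lemma}\label{volW}
If moreover $|W|^2\le e^9|W(x)|^2$ on the unit ball about $x$, then
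$|W(x)|^2\le C(1-\Theta(x))$.
\end{lemma}

\begin{proof}
Pull the metric back to the unit ball of the tangent space, and put $w=|W(x)|$.
Lemma~\ref{bochner} for the whole tangent space and the interior gradient estimate
give $|\nabla W|\le Cw$ on the ball of radius $1/2$. Then \eqref{Y} gives
$|Y+\frac d3W_v(x)|\le Cwd^2$ there.

A curvature tensor is determined by its Jacobi operators. So $|W_v(x)|\ge cw$ for a
set of directions $v$ of measure at least $c$. For such $v$ we have $|Y|\ge cwd$
when $d\le c$. Then \eqref{trY} gives
\[
\log\frac{j(v,1)}{j_0(1)}=\int_0^1\tr Y\le-cw^2 .
\]
For the remaining directions $j\le j_0$, and the lemma follows.
\end{proof}

\section{The Yamabe constant and the volume. Proof of Theorem~\ref{main1}}

\subsection{A subsolution attached to an interior point}
Let $\tau\le T$ be finite, suppose $|W|\le\delta$ on $\{t<\tau\}$, and let
$t(x)<\tau-1$. Write $d_x$ for the distance from $x$, and put $c_x=2\tau-t(x)$.

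\begin{lemma}\label{visual}
As $r\to\infty$, the function $\min(d_x-r,\,c_x)$ converges uniformly to a continuous
function $\bb$ on $M$, whose minimum is $t(x)$. On $M_x=\{\bb<c_x\}$ the function
$u=e^{-(Q-2)\bb/2}$ has a locally square integrable horizontal gradient, and
\begin{equation}\label{sub}
\mathcal Lu\le S_0u^p\ \text{ weakly},\qquad
\frac1{V_0}\int_{M_x}u^q\,dv\le\Theta(x).
\end{equation}
\end{lemma}

\begin{proof}
On a path of length $\ell$ from $x$ to $x'$ the depth is at most
$\frac12(t(x)+t(x')+\ell)$. Therefore every point $x'$ with $d_x(x')+t(x')<c_x$ is
joined to $x$ by a minimal geodesic inside $\{t<\tau\}$.

By \eqref{start}, a geodesic in the collar satisfies
$\ddot r\ge\frac12(1-\dot r^2)$. So these minimal geodesics arrive with
$\dot r=1-O(e^{-r})$. By the first variation formula, the $r$-derivative of
$\min(d_x-r,c_x)$ is $O(e^{-r})$ almost everywhere on each gradient line. This gives
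the uniform convergence. We have $d_x+t\ge t(x)$, with equality along a geodesic
from $x$ to infinity on which $t$ decreases with unit speed. Hence $\min\bb=t(x)$.

Let $\phi$ be a smooth function such that $\bb-\phi$ has a strict local minimum,
equal to $0$, at $y\in M_x$. Let $\hat r$ and $\hat s$ belong to the contact form
$e^{-2\phi}\eta$, as in Lemma~\ref{exp}. Then $d_x-\hat r\to\bb-\phi$ uniformly near
$y$. So the restrictions of $d_x$ to the level sets of $\hat r$ have local minima at
points tending to $y$, and at these points $d_x=\hat r+o(1)$.

At such a point, replace $d_x$ by a smooth upper barrier, obtained by moving $x$
arbitrarily little along a minimal geodesic. The barrier also has a local minimum on
the level set. Its gradient is therefore $\nabla\hat r$, and its Hessian dominates
$\Hess\hat r$ on the level set. Taking the trace over $D$ and using \eqref{hexp} and
\eqref{comp}, we find
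\[
4n+n\big(\hat s(y)+o(1)\big)e^{-2\hat r}\le4n\coth d_x
=4n+\big(8n+o(1)\big)e^{-2\hat r}.
\]
So $\hat s(y)\le8$. This says that $\mathcal Lu\le S_0u^p$ in the viscosity sense,
and hence in the sense of distributions \cite{I}.

For a constant $k$ larger than the value of $u$ outside $M_x$, the function
$(u-k)_+$ is continuous on $M$ and its sub-Laplacian is bounded below. Regularizing
with the heat semigroup shows that its horizontal gradient is square integrable.

Finally, let $M'\subset M_x$ be compact, and consider the part of the collar over
$M'$ where $\ell\le r+\bb\le\ell+1$. As $\ell\to\infty$, Lemma~\ref{exp} shows that
its volume is
\[
(1+o(1))\int_{M'}e^{-Q\bb}\,dv\int_\ell^{\ell+1}e^{Q\sigma}\,d\sigma .
\]
Its points are reached by minimal geodesics from $x$, with lengths between
$\ell-o(1)$ and $\ell+1+o(1)$. By the monotonicity of $j/j_0$, the volume is at most
$(1+o(1))\Theta(x)V_0\int_\ell^{\ell+1}e^{Q\sigma}d\sigma$. Since $u^q=e^{-Q\bb}$,
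the proof is complete.
\end{proof}

\subsection{A localized Yamabe inequality}
The function $u$ is a subsolution only on $M_x$, and we have no estimate of its
gradient. The positivity of $Scal$ lets us cut it off by truncation, in the manner
of De Giorgi.

\begin{lemma}\label{dg}
Assume \eqref{pinch} with $\eps_n$ small, and $Scal\ge0$. Let $u$ be a positive
continuous function on $M$, let $J\ge1$ be an integer, and put
$M'=\{u>2^{-J}\max u\}$. Suppose that $u$ has a locally square integrable horizontal
gradient and satisfies $\mathcal Lu\le S_0u^p$ on $M'$. If the measure
$d\mu=V_0^{-1}u^q\,dv$ has $\mu(M')\le1$, then
\[
\mu(M')\ge1-C\big(\eps+2^{-4J/5}\big).
\]
\end{lemma}

\begin{proof}
For $2^{-J}\max u<k<\max u$ put
\[
m(k)=\mu\{u>k\},\qquad P(k)=\int\Big(1-\frac ku\Big)_+d\mu,\qquad
e(k)=m-P=k\int_{u>k}\frac{d\mu}u .
\]
Let $w$ be either $(u-k)_+$ or $\min((u-k)_+,k)$. Then $0\le w\le u$ and
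$|\nabla w|^2=g(\nabla u,\nabla w)$. Since $Scal\ge0$, testing the inequality with $w$
gives $\int(4p|\nabla w|^2+Scal\,w^2)\,dv\le S_0\int u^pw\,dv$. By \eqref{pinch} and
\eqref{lam0},
\begin{equation}\label{test}
(1-\eps)\Big(\int(w/u)^q\,d\mu\Big)^{2/q}\le\int(w/u)\,d\mu .
\end{equation}
For the first choice of $w$, \eqref{test} and H\"older's inequality give
\begin{equation}\label{first}
(1-\eps)P\le m^{1+2/Q}.
\end{equation}
For the second choice, the right hand side of \eqref{test} is at most $e(k)$, while
$w/u\ge1/4$ on $\{2k<u\le4k\}$. So
\begin{equation}\label{second}
\mu\{2k<u\le4k\}\le C\,e(k)^{q/2}.
\end{equation}

We first show that $e$ becomes small. As a function of $\sigma=\log(\max u/k)$, the
quantity $P$ is positive and has derivative $m-P$. By \eqref{first}, the function
$z=P^{2/(Q+2)}$ satisfies $z'\ge\frac2{Q+2}(1-\eps-z)$. Hence
\begin{equation}\label{ode}
z\ge(1-\eps)\big(1-e^{-2\sigma/(Q+2)}\big),\qquad e\le1-P .
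\end{equation}

Put $k_l=2^{-l}\max u$ and $e_l=e(k_l)\le1$. By \eqref{second} at $k=k_{l+1}$,
\[
e_l\le\tfrac12e_{l-1}+\mu\{k_l<u\le k_{l-1}\}\le\tfrac12e_{l-1}+Ce_{l+1}^{q/2}.
\]
Since $q>2$, \eqref{ode} allows us to choose $l_0=l_0(n)\ge2$ and $\eps_n$ so that
$P(k_l)\ge1/2$ for $l_0\le l<J$, and
\[
e_l\le\tfrac12e_{l-1}+2^{-11}e_{l+1},\qquad l_0\le l\le J-2 .
\]
The sequence $2^{-9(l-l_0+1)/10}+2^{-10(J-1-l)}$ satisfies the reverse inequality,
and it is at least $1$ at $l=l_0-1$ and at $l=J-1$. Because $\frac12+2^{-11}<1$, the
maximum principle shows that it dominates $e_l$ in between.

By enlarging $C$ we may assume that $J$ is large. For $l=\lfloor9J/10\rfloor$ we
obtain $e_l\le C2^{-4J/5}$. At the level $k_l$, \eqref{first} reads
$m^{2/Q}\ge(1-\eps)(1-e_l/m)$, and $m\ge1/2$. This proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}
Let $\tau\le T$ be finite, with $|W|\le\delta$ on $\{t<\tau\}$. Let $R\ge2$ and
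$t(x)\le\tau-R$. For the function $u$ of Lemma~\ref{visual},
\[
M_x=\big\{u>e^{-(Q-2)(\tau-t(x))}\max u\big\}.
\]
Since $Q-2\ge12$, Lemma~\ref{dg} applies with $J=\lfloor12R/\log2\rfloor$. Together
with \eqref{sub}, it gives
\begin{equation}\label{theta}
1-\Theta(x)\le C\big(\eps+e^{-48R/5}\big).
\end{equation}

Choose $x$ with $t(x)\le\tau-R$ and $|W(x)|^2=\Lambda(\tau-R)$. By
Proposition~\ref{growth}, Lemma~\ref{volW} applies at $x$. Hence
\begin{equation}\label{small}
\Lambda(\tau-R)\le C\big(\eps+e^{-48R/5}\big).
\end{equation}
A second application of Proposition~\ref{growth} yields
\[
\sup_{t<\tau}|W|^2\le C\big(e^{9R}\eps+e^{-3R/5}\big).
\]
Fix $R$, and then $\eps_n$, so that the right hand side is at most $\delta^2/4$. Both
choices depend only on $n$.

We have shown that $|W|\le\delta$ on $\{t<\tau\}$ implies $|W|\le\delta/2$ there. The
hypothesis holds for $\tau=t_0+1$ by \eqref{start}. By continuity, $|W|\le\delta$ on
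$\{t<T\}$, and Proposition~\ref{cont} gives $T=\infty$.

Minimal geodesics from $\Sigma$ have bounded length, by Lemma~\ref{ric}~a). So
$K=\{t\ge t_0\}$ is compact, and $N$ is complete with conformal infinity $M$. We may
now let $R$ and $\tau-R$ tend to infinity in \eqref{theta} and \eqref{small}. This
gives $\Theta\ge1-C\eps$ and $|W|^2\le C\eps$ everywhere. At an orbifold point
$\Theta\le1/2$, so $N$ is a manifold if $\eps_n$ is small. Its sectional curvature is
negative by the choice of $\delta$. \qed

\section{The sphere theorem. Proof of Theorem~\ref{main2}}

Let $N$ be the manifold just constructed, and put $\Gamma=\pi_1(N)$. The compact set
$K$ is a deformation retract of $N$. By \eqref{start}, its boundary $\Sigma\cong M$
is strictly convex. The universal cover $\widetilde N$ is a Hadamard manifold whose
curvature is bounded above by a negative constant. The preimage $\widetilde K$ of $K$
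is closed, connected and locally convex, hence convex. The group $\Gamma$ acts freely
on $\widetilde N$ and cocompactly on $\widetilde K$. It is therefore torsion free and
word hyperbolic.

Suppose that the homomorphism $\pi_1(M)\to\Gamma$ is trivial. This is automatic if
$\pi_1(M)$ is finite. Then $\partial\widetilde K$ has a component $\widetilde\Sigma$
diffeomorphic to $M$. This compact hypersurface divides
$\widetilde N\cong\mathbb R^{4n+4}$ into a bounded and an unbounded region. The lift
of the collar attached to $\widetilde\Sigma$ is unbounded, so $\widetilde K$ lies in
the closure of the bounded region. Thus $\widetilde K$ is compact and $\Gamma$ is
finite, hence trivial.

Consequently $K$ is a compact convex domain with smooth boundary in a Hadamard
manifold. Each geodesic ray from an interior point of $K$ meets $\Sigma$ exactly once,
and transversally. Radial projection is then a diffeomorphism of $\Sigma\cong M$ onto
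the unit sphere $S^{4n+3}$ of the tangent space at that point. This proves
Theorem~\ref{main2}, and Corollary~\ref{main3} follows. \qed

\begin{thebibliography}{KLZ}
\bibitem[AG]{AG} A. Andreotti, H. Grauert, \emph{Th\'eor\`emes de finitude pour la
cohomologie des espaces complexes}, Bull. Soc. Math. France 90 (1962), 193--259.
\bibitem[AN]{AN} A. Andreotti, F. Norguet, \emph{Probl\`eme de Levi et convexit\'e
holomorphe pour les classes de cohomologie}, Ann. Scuola Norm. Sup. Pisa 20 (1966),
197--241.
\bibitem[Ba]{Ba} R. Baston, \emph{Quaternionic complexes}, J. Geom. Phys. 8 (1992),
29--52.
\bibitem[B1]{Biq1} O. Biquard, \emph{M\'etriques d'Einstein asymptotiquement
sym\'etriques}, Ast\'erisque 265 (2000).
\bibitem[B2]{Biq2} O. Biquard, \emph{M\'etriques autoduales sur la boule}, Invent.
Math. 148 (2002), 545--607.
\bibitem[C]{C} D. Catlin, \emph{Sufficient conditions for the extension of CR
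structures}, J. Geom. Anal. 4 (1994), 467--538.
\bibitem[De]{De} A. Derdzi\'nski, \emph{Self-dual K\"ahler manifolds and Einstein
manifolds of dimension four}, Compositio Math. 49 (1983), 405--433.
\bibitem[Du]{D} D. Duchemin, \emph{Quaternionic contact structures in dimension 7},
Ann. Inst. Fourier 56 (2006), 851--885.
\bibitem[DJ]{DJ} S. Dutta, M. Javaheri, \emph{Rigidity of conformally compact
manifolds with the round sphere as the conformal infinity}, Adv. Math. 224 (2010),
525--538.
\bibitem[EH]{EH} J.-H. Eschenburg, E. Heintze, \emph{Comparison theory for Riccati
equations}, Manuscripta Math. 68 (1990), 209--214.
\bibitem[FK]{FK} G. Folland, J. Kohn, \emph{The Neumann problem for the
Cauchy--Riemann complex}, Ann. of Math. Studies 75, Princeton, 1972.
\bibitem[I]{I} H. Ishii, \emph{On the equivalence of two notions of weak solutions,
viscosity solutions and distribution solutions}, Funkcial. Ekvac. 38 (1995),
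101--120.
\bibitem[IMV]{IMV} S. Ivanov, I. Minchev, D. Vassilev, \emph{The optimal constant in
the $L^2$ Folland--Stein inequality on the quaternionic Heisenberg group}, Ann. Sc.
Norm. Super. Pisa Cl. Sci. 11 (2012), 635--652.
\bibitem[IP]{IP} S. Ivanov, A. Petkov, \emph{The qc Yamabe problem on non-spherical
quaternionic contact manifolds}, J. Math. Pures Appl. 118 (2018), 44--81.
\bibitem[IV1]{IV} S. Ivanov, D. Vassilev, \emph{Conformal quaternionic contact
curvature and the local sphere theorem}, J. Math. Pures Appl. 93 (2010), 277--307.
\bibitem[IV2]{IV2} S. Ivanov, D. Vassilev, \emph{Quaternionic contact manifolds with
a closed fundamental 4-form}, Bull. London Math. Soc. 42 (2010), 1021--1030.
\bibitem[KLZ]{KLZ} S. Kong, P. Li, D. Zhou, \emph{Spectrum of the Laplacian on
quaternionic K\"ahler manifolds}, J. Differential Geom. 78 (2008), 295--332.
\bibitem[L1]{LeB1} C. LeBrun, \emph{Quaternionic-K\"ahler manifolds and conformal
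geometry}, Math. Ann. 284 (1989), 353--376.
\bibitem[L2]{LeB2} C. LeBrun, \emph{On complete quaternionic-K\"ahler manifolds},
Duke Math. J. 63 (1991), 723--743.
\bibitem[LQS]{LQS} G. Li, J. Qing, Y. Shi, \emph{Gap phenomena and curvature
estimates for conformally compact Einstein manifolds}, Trans. Amer. Math. Soc. 369
(2017), 4385--4413.
\bibitem[N]{No} K. Nomizu, \emph{On local and global existence of Killing vector
fields}, Ann. of Math. 72 (1960), 105--120.
\bibitem[R]{R} H. Rossi, \emph{Attaching analytic spaces to an analytic space along a
pseudoconcave boundary}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer,
1965, 242--256.
\bibitem[S]{S} S. Salamon, \emph{Quaternionic K\"ahler manifolds}, Invent. Math. 67
(1982), 143--171.
\bibitem[SW]{SW} Y. Shi, W. Wang, \emph{On conformal qc geometry, spherical qc
manifolds and convex cocompact subgroups of $Sp(n+1,1)$}, Ann. Global Anal. Geom. 49
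(2016), 271--307.
\bibitem[W]{W} W. Wang, \emph{The Yamabe problem on quaternionic contact manifolds},
Ann. Mat. Pura Appl. 186 (2007), 359--380.
\end{thebibliography}

\end{document}
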